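\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[cal=boondox]{mathalfa}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cj}{\mathcal{j}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bianchi group generators by lattice reduction]{Bounds on Bianchi group generators by lattice reduction}
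\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Martin's upper and lower bounds on Swan's number, the largest curvature of a face of the Bianchi polyhedron. The upper bound is read off from a reduced basis of one lattice of rank three, and no discriminant needs to be checked by computer. The argument also removes a Jacobsthal factor from one term of the upper bound. This determines Swan's number up to an absolute constant factor when the discriminant has a small prime divisor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\cO$ be the ring of integers of an imaginary quadratic field of discriminant $\Delta$, and write $D=|\Delta|$. The Bianchi group $\Gamma=\mathrm{PSL}_2(\cO)$ acts on hyperbolic space $\bH=\{(\zeta,t)\mid\zeta\in\bC,\ t>0\}$. Generators for $\Gamma$ can be read from a fundamental domain that goes back to Bianchi \cite{bianchi} and Humbert \cite{humbert}; see also \cite{swan} or \cite[Section 7.3]{elstrodt}.

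\begin{definition}\label{def:bianchi}
Fix a closed fundamental parallelogram $F\subset\bC$ for $\cO$. The \emph{Bianchi polyhedron} $\cB$ consists of the points $(\zeta,t)\in\bH$ with $\zeta\in F$ and
\begin{equation}\label{eq:ford}
|\mu\zeta-\lambda|^2+|\mu|^2t^2\geq 1
\end{equation}
for all $\lambda,\mu\in\cO$ that are \emph{coprime}, meaning $\lambda\cO+\mu\cO=\cO$.
\end{definition}

When $\mu\neq0$, equality in (\ref{eq:ford}) describes a hemisphere $S_{\lambda/\mu}$ with center $\lambda/\mu$ and curvature $|\mu|$. It \emph{contributes a face} if a nonempty open piece of it lies in $\cB$. Only finitely many hemispheres do so \cite{swan}.

\begin{definition}\label{def:swan}
\emph{Swan's number} $\cS=\cS(\Gamma)$ is the largest curvature of a hemisphere that contributes a face.
\end{definition}

By Poincar\'e's polyhedron theorem, $\Gamma$ is generated by matrices whose lower left entries have magnitude at most $\cS$. Work of Swan \cite{swan}, Yao, and Aran\'es led to upper bounds for $\cS$ of order $D^3$ or larger; an account is in the introduction of \cite{martin}. Martin then determined $\cS$ to within a power of $\log D$. His result is stated in terms of an analog $\cJ$ of Jacobsthal's function, recalled in Definition \ref{def:jacob}.

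\begin{notation}
Throughout, $\delta\in\cO$ is a proper divisor of $\Delta$ of the largest possible magnitude. Here \emph{proper} means that $\Delta/\delta$ is not a unit.
\end{notation}

\begin{theorem}[Martin {\cite[Theorem 1.4]{martin}}]\label{thm:main}
For every integer $J$ that satisfies $\cJ(2\max(|\delta|,J\sqrt D))\leq J$,
$$\max\left(\frac{|\delta|}{8},\frac{\sqrt D-2}{\sqrt3}\right)<\cS<14J\max\big(|\delta|,J\sqrt D\big).$$
\end{theorem}

The proof of the upper bound in \cite{martin} constructs approximations to the center of a small hemisphere. It uses continued fractions, a Dirichlet-type lemma based on Thue's packing theorem, and lower bounds on $\cJ$, and it runs through five cases and several further reductions. Computed values of $\cS$ are needed for the upper bound when the class number is one, and for the lower bound when $D<223$.

We prove Theorem \ref{thm:main} without any of these. In the classical way \cite{humbert,swan}, we regard the left side of (\ref{eq:ford}) as a Hermitian form on $\cO^2$. The new step is to take a shortest vector $v_1$ and pass to the rank three lattice
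$$\{u\in\cO^2\mid\det(v_1,u)\in\bZ\}.$$
A reduced basis of this lattice supplies every approximation that is needed. The resulting bound is stronger than the one in Theorem \ref{thm:main}, and its hypothesis is weaker.

\begin{theorem}\label{thm:up}
For every positive integer $J$ that satisfies $\cJ(J\sqrt D)\leq J$,
$$\cS<\frac{2}{\sqrt3}|\delta|+3J^2\sqrt D.$$
\end{theorem}

Note that $|\delta|$ is no longer multiplied by $J$. As $\Delta$ ranges over even discriminants, for instance, it follows that $\cS$ has order of magnitude exactly $D$ (Corollary \ref{cor:asymptotic}).

Several ingredients are Martin's. The test points for the lower bounds are his, and only their verification is streamlined here. He also introduced the method of sieving a progression of vectors $u+jv$ with $\cJ$, including the doubling of $u$ at the prime $2$, and he recognized that ramified common divisors are the source of $\delta$. Everything that the two theorems require of these ideas is proved below.

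Section \ref{sec:2} treats the lower bounds, Section \ref{sec:3} the sieve, and Section \ref{sec:4} the upper bound.

\section{Lower bounds for Swan's number}\label{sec:2}

We use repeatedly that $\cS\geq1$, and that the imaginary parts of elements of $\cO$ are the integer multiples of $\sqrt D/2$. Both lower bounds rest on the following standard fact.

\begin{lemma}\label{lem:cover}
Let $\zeta\in\bC$. If $|\mu\zeta-\lambda|<1$ holds for some coprime pair $\lambda,\mu$, then it holds for a coprime pair with $|\mu|\leq\cS$.
\end{lemma}

\begin{proof}
By hypothesis some hemisphere has height greater than some $h>0$ over a small disc $U$ about $\zeta$. Only finitely many hemispheres reach height $h$ over $U$. So over any point of $U$ outside finitely many lines, one of them is strictly the highest. It remains so nearby, and therefore one of its $\cO$-translates contributes a face. Hence a single hemisphere of curvature at most $\cS$ has height greater than $h$ over points arbitrarily close to $\zeta$. This hemisphere passes over $\zeta$.
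\end{proof}

\begin{proposition}\label{prop:low}
We have $\sqrt D<\sqrt3\,\cS+2$.
\end{proposition}

\begin{proof}
The points $(1+2\beta)/2^k$ with $\beta\in\cO$ and $k\geq1$ are quotients of coprime pairs, and they are dense in $\bC$. Let $\zeta$ be one of them with $|\zeta|>1$, $|\Re\zeta|<1/2$ and $\Im\zeta>0$. Lemma \ref{lem:cover} gives coprime $\lambda,\mu$ with $|\mu|\leq\cS$ and $|\mu\zeta-\lambda|<1$.

Rational integers $l,m$, not both zero, satisfy $|m\zeta-l|^2\geq m^2-|ml|+l^2\geq1$. This shows first that $\lambda$ and $\mu$ are not both real, and then that
$$\frac{\sqrt D}{2}\leq|\zeta\,\Im\mu-\Im\lambda|=|\Im(\mu\zeta-\lambda)-\overline\mu\,\Im\zeta|<1+\cS\,\Im\zeta.$$
Letting $\zeta\to e^{i\pi/3}$ gives $\sqrt D\leq\sqrt3\,\cS+2$. Since $\cS^2\in\bZ$, equality would make $D$ a square. Then $D=4$ and $\cS=0$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:delta}
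We have $|\delta|<8\cS$.
\end{proposition}

\begin{proof}
Suppose $|\delta|\geq8\cS$. Proposition \ref{prop:low} gives $\sqrt D<4\cS\leq|\delta|/2$. So the non-unit $\Delta/\delta$ has magnitude less than $\sqrt D/2$ and must lie in $\bZ$. If $p$ is a rational prime dividing it, then
\begin{equation}\label{eq:p}
8p\cS\leq p|\delta|\leq D<(\sqrt3\,\cS+2)^2\leq8\cS\max(2,\cS).
\end{equation}
(The last inequality is clear for $\cS\geq2$, and for $1\leq\cS\leq2$ it follows by convexity from the endpoints.) Hence $p<\max(2,\cS)$, so $p<\cS$ and $D>8p^2$.

Write the ramified prime over $p$ as $\fp=\bZ p+\bZ\pi$, with $\Im\pi=\sqrt D/2$ and $|\Re\pi|\leq p/2$. Then $\cO=\bZ+\bZ\pi=\bZ+\bZ\overline\pi$. Since $|\pi|<\sqrt D$, no non-real element of $\fp$ is smaller than $\pi$ in magnitude. The integer $n=|\pi|^2/p$ satisfies $n\geq D/(4p)>2p$, and it is prime to $p$ because $\pi\notin p\cO=\fp^2$. Choose $a,l\in\bZ$ with $ap-ln=1$, and put $\zeta=ap/\pi$.

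The pair $\lambda_0=(a+l)\overline\pi$, $\mu_0=n+p$ satisfies $\mu_0ap-\lambda_0\pi=p$. It is therefore coprime, and $|\mu_0\zeta-\lambda_0|=p/|\pi|<1$. By Lemma \ref{lem:cover} there are coprime $\lambda,\mu$ with $|\mu|\leq\cS$ and $|\mu ap-\lambda\pi|<|\pi|$. The element $\mu ap-\lambda\pi$ of $\fp$ must be real, so it equals $kp$ for some $k\in\bZ$ with $k^2p<n$. It follows that $|k|p<n/2$: use $2p<n$ if $|k|\leq1$, and $2|k|\leq k^2$ otherwise.

Write $\mu=x+y\pi$ with $x,y\in\bZ$. Solving for $\lambda$ gives
$$\lambda=ayp+\frac{ax-k}{n}\,\overline\pi.$$
Thus $n$ divides $ax-k$, which implies both $x\equiv kp\bmod n$ and $\lambda\in\fp$. Coprimality forces $\mu\notin\fp$, so $x\neq kp$. Therefore $|x|\geq n-|k|p>n/2$, and
$$\cS\geq|\mu|\geq\frac{|\Im(\mu\overline\pi)|}{|\pi|}=\frac{|x|\sqrt D}{2|\pi|}>\frac{|\pi|\sqrt D}{4p}\geq\frac{D}{8p}.$$
This contradicts (\ref{eq:p}).
\end{proof}

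\section{A Jacobsthal-type sieve}\label{sec:3}

The upper bound depends on finding coprime pairs in short progressions of vectors. The following functions from \cite[Section 3]{martin} measure how long the progressions must be. We write $N\fb$ for the norm of an ideal $\fb$.

\begin{definition}\label{def:jacob}
Let $\fb\subseteq\cO$ be a nonzero ideal. Call $\alpha\in\cO$ \emph{admissible} unless $2\mid\fb$ and $2\cO+\alpha\cO$ is a split prime. Let $\cj(\fb)$ be the least length such that, for each admissible $\alpha$, all closed intervals of that length contain some $j\in\bZ$ with $\alpha+j$ prime to $\fb$. For $x>1$, let $\cJ(x)$ be the largest value of $\cj(\fb)$ among ideals $\fb$ with $N\fb<x^2$ and no principal prime factor.
\end{definition}

The function $\cJ$ is nondecreasing, and $\cJ(x)\geq\cj(\cO)=1$. From now on, $J$ is a positive integer with $\cJ(J\sqrt D)\leq J$.

\begin{notation}
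For $v\in\cO^2$, let $\fc(v)$ be the ideal generated by the coordinates of $v$. A prime ideal \emph{divides} $v$ if it divides $\fc(v)$. We call $v$ \emph{principal} if $\fc(v)$ is a nonzero principal ideal, that is, if $v$ is a coprime pair multiplied by a nonzero element of $\cO$.
\end{notation}

The next two lemmas adapt \cite[Lemma 3.3]{martin}.

\begin{lemma}\label{lem:sieve}
Let $u,v\in\cO^2$, and let $\fb$ be a nonzero ideal with $N\fb<J^2D$. Suppose that no non-principal prime factor of $\fb$ divides both $u$ and $v$, and that $2\nmid\fb$ or $u\in2\cO^2$. Then among any $J$ consecutive integers is some $j$ for which no non-principal prime factor of $\fb$ divides $u+jv$.
\end{lemma}

\begin{proof}
Replace $\fb$ by the product of its distinct non-principal prime factors. For each such factor $\fp$, the congruence $u\equiv\alpha v\bmod\fp$ has at most one solution $\alpha\in\cO/\fp$. By the Chinese remainder theorem, a single $\alpha\in\cO$ solves all of these congruences that are solvable. Then $\fp$ can divide $u+jv$ only if $\alpha+j\in\fp$. If $2\mid\fb$, then $u\in2\cO^2$ puts $\alpha$ in every prime over $2$, so $\alpha$ is admissible in all cases. Finally, $\cj(\fb)\leq J$, and any $J$ consecutive integers are exactly the integers in some closed interval of length $J$.
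\end{proof}

\begin{lemma}\label{lem:principal}
Suppose that no non-principal prime divides both $u,v\in\cO^2$, and that $m=\det(v,u)$ is a rational integer with $0<|m|<J\sqrt D$. Let $\varepsilon=2$ if $m$ is even and $N\fc(v)$ is odd, and let $\varepsilon=1$ otherwise. Then among any $J$ consecutive integers is some $j$ for which $\varepsilon u+jv$ is principal.
\end{lemma}

\begin{proof}
Let $\fb$ be the product of the primes that divide $m$ but not $v$. Then $N\fb\leq m^2$, and $2\mid\fb$ implies $\varepsilon=2$. So Lemma \ref{lem:sieve} applies to $\varepsilon u$ and $v$. Let $w=\varepsilon u+jv$ be the vector it provides, and suppose a non-principal prime $\fp$ divides $w$. Then $\fp$ divides $\det(v,w)=\varepsilon m$, hence $m$. Since $\fp\nmid\fb$, it divides $v$, hence $\varepsilon u$. But a prime dividing $v$ cannot divide $\varepsilon$, so $\fp$ divides both $u$ and $v$. This contradiction shows that $\fc(w)$ is a product of principal primes.
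\end{proof}

\section{The upper bound for Swan's number}\label{sec:4}

A point $(\zeta,t)\in\bH$ defines a Hermitian norm on $\bC^2$ by
$$\|(\lambda,\mu)\|^2=|\mu\zeta-\lambda|^2+|\mu|^2t^2.$$
The map $(\lambda,\mu)\mapsto(\mu\zeta-\lambda,\mu t)$ has determinant $-t$. So in any orthonormal coordinates, the determinant of two vectors $v,u$ has magnitude
\begin{equation}\label{eq:det}
t\,|\det(v,u)|=\|v\|\dist(u,\bC v).
\end{equation}

Let $v_1$ be a shortest nonzero vector of $\cO^2$, and put $\fa=\fc(v_1)$ and $a=N\fa$. The map $u\mapsto\det(v_1,u)$ sends $\cO^2$ onto $\fa$ with kernel $\fa^{-1}v_1$. Because $v_1$ is shortest, the nonzero elements of $\fa^{-1}=\overline\fa/a$ have magnitude at least $1$. Hence
\begin{equation}\label{eq:min}
|\alpha|\geq a\quad\text{for all nonzero }\alpha\in\fa,
\end{equation}
and in particular $\fa\cap\bZ=a\bZ$. Therefore
$$L=\{u\in\cO^2\mid\det(v_1,u)\in\bZ\}$$
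is a lattice of rank three that contains $\fa^{-1}v_1$, and $\det(v_1,L)=a\bZ$.

We reduce $L$ in the manner of Hermite, Korkine and Zolotareff \cite{kz}.

\begin{notation}
Let $r(u)=\dist(u,\bR v_1)$. The projection of $L$ orthogonal to $\bR v_1$ is a plane lattice. Take a basis of it that begins with a shortest vector, and lift this basis to $v_2,v_3\in L$. Then $v_1,v_2,v_3$ is a $\bZ$-basis of $L$, with Gram--Schmidt lengths
$$b_1=\|v_1\|,\qquad b_2=r(v_2),\qquad b_3=\dist(v_3,\bR v_1+\bR v_2).$$
\end{notation}

\begin{lemma}\label{lem:lengths}
We have $b_1^2\leq\frac43b_2^2$, $\,b_2^2\leq\frac43b_3^2$, and $b_2b_3=t\sqrt D/2$.
\end{lemma}

\begin{proof}
For suitable $j,j'\in\bZ$, the minimality of $v_1$ and $v_2$ gives
$$b_1^2\leq\|v_2+jv_1\|^2\leq b_2^2+\tfrac14b_1^2\quad\text{and}\quad b_2^2\leq r(v_3+j'v_2)^2\leq b_3^2+\tfrac14b_2^2.$$
The plane lattice $\fa^{-1}v_1$ has covolume $b_1^2\sqrt D/(2a)$ in $\bC v_1$. It generates $L$ together with any $u\in L$ having $\det(v_1,u)=a$, and $\dist(u,\bC v_1)=ta/b_1$ by (\ref{eq:det}). So the covolume $b_1b_2b_3$ of $L$ equals $b_1t\sqrt D/2$.
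\end{proof}

\begin{lemma}\label{lem:primes}
No prime divides all of $v_1,v_2,v_3$. A prime that divides $v_1$ and $v_2$ is ramified.
\end{lemma}

\begin{proof}
The coordinates of the vectors in $\fa^{-1}v_1\subset L$ generate $\fa^{-1}\fa=\cO$, which proves the first claim.

Let $\fp$ divide $v_1$ and $v_2$, and let $p$ be the rational prime below it. Since $v_1$ is shortest, $v_1/p\notin\cO^2$, so $p$ is not inert. Suppose $p$ splits. The rational integer $\det(v_1,v_2)$ lies in $\fp$, hence in $\overline\fp$, so $v_1$ and $v_2$ are dependent over $\cO/\overline\fp=\bZ/p\bZ$. Thus $\overline\fp$ divides $xv_1+yv_2$ for some $x,y\in\bZ$ not both divisible by $p$. So does $\fp$, and therefore $(xv_1+yv_2)/p\in\cO^2$. The determinant of this vector with $v_1$ lies in $\cO\cap\bQ=\bZ$, so the vector is in $L$. That is impossible because $v_1,v_2,v_3$ is a basis of $L$.
\end{proof}

We now build a short principal vector in $L$ by rounding one Gram--Schmidt coordinate at a time, as in Babai's nearest plane method \cite{babai}, leaving room at each step to sieve. The symbol $\Diamond$ closes each of the two cases.

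\begin{proof}[Proof of Theorem \ref{thm:up}]
We may assume that $\cS\geq3J^2\sqrt D$. Take coprime $\lambda,\mu$ with $|\mu|=\cS$ and a point $(\zeta,t)\in S_{\lambda/\mu}\cap\cB$, and use the notation above. The vectors $e=(1,0)$ and $f=(\lambda,\mu)$ have length $1$, so $t\leq1/\cS$. By (\ref{eq:ford}), every principal vector has length at least $1$. Set $\eta=J^2b_2^2$. Lemma \ref{lem:lengths} gives
\begin{equation}\label{eq:eta}
J^2b_1^2\leq\frac{4\eta}{3}\qquad\text{and}\qquad\eta\leq\frac{tJ^2\sqrt D}{\sqrt3}\leq\frac1{3\sqrt3}<\frac15.
\end{equation}

Call $u\in L$ \emph{small} if $r(u)^2\leq b_3^2+\eta$. For such $u$, Lemma \ref{lem:lengths} shows that $r(u)^2\leq\frac73J^2b_3^2$, and together with (\ref{eq:det}) that
\begin{equation}\label{eq:small}
|\det(v_1,u)|\leq\frac{b_1r(u)}{t}\leq\frac{2\sqrt7}{3}\cdot\frac{Jb_2b_3}{t}<J\sqrt D.
\end{equation}
Call $u$ \emph{good} if it is small, $\det(v_1,u)\neq0$, and no non-principal prime divides both $u$ and $v_1$. If $u$ is good, Lemma \ref{lem:principal} provides a principal vector $\varepsilon u+jv_1$ whose component along $\bR v_1$ has length at most $Jb_1/2$. Principal vectors have length at least $1$, so
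\begin{equation}\label{eq:key}
1\leq\varepsilon^2r(u)^2+\frac\eta3\qquad\text{for every good }u,
\end{equation}
where $\varepsilon\in\{1,2\}$ is the value attached to $u$ and $v_1$ in Lemma \ref{lem:principal}.

We claim that $v_3+jv_2$ is good for some $j\in\bZ$. There is $x\in\bR$ such that $r(v_3+jv_2)^2=b_3^2+(j-x)^2b_2^2$ for all $j$, so $v_3+jv_2$ is small for $2J$ consecutive integers $j$. Since $\det(v_1,L)\neq0$, at most one of them makes $\det(v_1,v_3+jv_2)$ vanish. Any other shows that $a<J\sqrt D$, by (\ref{eq:min}) and (\ref{eq:small}). Also $2\nmid\fa$, because $v_1/2\notin\cO^2$. In view of Lemma \ref{lem:primes}, we may therefore apply Lemma \ref{lem:sieve} to $v_3$, $v_2$ and $\fb=\fa$. It yields two of our $2J$ integers for which no non-principal prime divides both $v_3+jv_2$ and $v_1$. At least one of the two gives a nonzero determinant. This proves the claim, and we fix a good vector $u=v_3+jv_2$.

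\medskip

\noindent\textbf{Case 1:} $\det(v_1,v_2)=0$.\quad Here $\bR v_1+\bR v_2=\bC v_1$ and $\det(v_1,u)=\det(v_1,v_3)=\pm a$. It follows that $b_3=ta/b_1$ and $\varepsilon=1$, so (\ref{eq:key}) gives
$$1-b_3^2\leq\frac{4\eta}{3}.$$
In particular $b_3^2>1/3$.

Since $b_1<1$ by (\ref{eq:eta}), the vector $v_1$ is not principal. So $\bC v_1$ contains no coprime pair. By (\ref{eq:det}) and (\ref{eq:min}), the unit vectors $e$ and $f$ are then at distance at least $ta/b_1=b_3$ from $\bC v_1$. Thus, in an orthonormal basis of $\bC^2$ beginning with $v_1/b_1$, their first coordinates have magnitude at most $\sqrt{4\eta/3}$. Their second coordinates have magnitude at most $1$. Computing the determinant in this basis,
$$\cS=|\det(e,f)|\leq\frac2t\sqrt{\frac{4\eta}{3}}=\frac{4Jb_2}{\sqrt3\,t}=\frac{2J\sqrt D}{\sqrt3\,b_3}<2J\sqrt D.$$
This contradicts our assumption on $\cS$.\hfill$\Diamond$

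\medskip

\noindent\textbf{Case 2:} $\det(v_1,v_2)\neq0$.\quad The vector $v_2$ is small, as $r(v_2)^2\leq\eta$. It is not good, because (\ref{eq:key}) would then give $1\leq13\eta/3$, contrary to (\ref{eq:eta}). So some prime divides $v_1$ and $v_2$. The rational prime $p$ below it divides $\det(v_1,v_2)$, and it divides $\Delta$ by Lemma \ref{lem:primes}. Hence $tp\leq b_1b_2\leq2b_2^2/\sqrt3$ by (\ref{eq:det}), and $D/p\leq|\delta|$ by the choice of $\delta$. Therefore
$$4b_3^2=\frac{t^2D}{b_2^2}\leq\frac{2tD}{\sqrt3\,p}\leq\frac{2t|\delta|}{\sqrt3}.$$
Now apply (\ref{eq:key}) to $u$ and bound $\eta$ by (\ref{eq:eta}):
$$1\leq4b_3^2+\frac{13\eta}{3}\leq t\left(\frac{2}{\sqrt3}|\delta|+\frac{13}{3\sqrt3}J^2\sqrt D\right).$$
The theorem follows because $\cS\leq1/t$ and $13<9\sqrt3$.\hfill$\Diamond$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:low} and \ref{prop:delta} give the lower bound. The hypothesis on $J$ implies $J\geq1$ and $\cJ(J\sqrt D)\leq J$. So Theorem \ref{thm:up} applies, and it gives the upper bound with $5$ in place of $14$.
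\end{proof}

We close with an asymptotic consequence. It is the only statement here whose proof quotes a result from \cite{martin}.

\begin{corollary}\label{cor:asymptotic}
As $D\to\infty$,
$$\frac{|\delta|}{8}<\cS<\frac{2}{\sqrt3}|\delta|+O\!\left(\sqrt D\left(\frac{\log D}{\log\log D}\right)^{8.54}\right).$$
In particular, $\cS\asymp|\delta|$ for discriminants with a prime divisor $p\leq\sqrt D/(\log D)^{8.54}$.
\end{corollary}

\begin{proof}
There is an absolute constant $c$ such that $\cJ(x)\leq c(\log x/\log\log x)^{4.27}$ for large $x$ \cite[Proposition 3.2 and proof of Corollary 4.4]{martin}. Take $J=\lceil c(\log D/\log\log D)^{4.27}\rceil$. For large $D$ we have $\cJ(J\sqrt D)\leq\cJ(D)\leq J$, so Theorem \ref{thm:up} applies. The last claim follows from $|\delta|\geq D/p$.
\end{proof}

\end{document}
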